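\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\def\ZZ{\mathbb{Z}}
\def\H{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\h{\mathrm{ht}}
\def\Low{\mathrm{Low}}
\def\e{\mathbf{e}}
\def\ol{\overline}

\begin{document}
\title{Bar operators for quasiparabolic sets in an affine Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rains and Vazirani attach two Iwahori-Hecke algebra modules to each quasiparabolic set of a Coxeter group. They conjecture that these modules have bar operators whenever the set is bounded below. We prove this conjecture for all affine Weyl groups other than the three of types $\tilde B_3$, $\tilde C_2$, and $\tilde G_2$. In particular it holds in every affine type of rank at least five, simply laced or not, and each such quasiparabolic set indexes two Kazhdan-Lusztig bases. The proof turns the conjecture into a question about generators of a stabilizer subgroup. One infinite family of generators resists the usual combinatorial arguments, and we treat it using the center of the affine Hecke algebra of type $\tilde C$.
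\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank $|S|$ with length function $\ell$. Write $\H$ for its Iwahori-Hecke algebra over $\ZZ[v,v^{-1}]$, with standard basis $\{H_w\}$ and quadratic relations $(H_s-v)(H_s+v^{-1})=0$. Kazhdan-Lusztig theory \cite{KL} starts from the ring involution $H\mapsto \ol H$ of $\H$ which inverts $v$ and each $H_s$. Deodhar \cite{De} carried this theory over to the modules spanned by the cosets of a standard parabolic subgroup.

Rains and Vazirani \cite{RV} found a much larger class of $W$-sets, called \emph{quasiparabolic}, which span $\H$-modules $\cM$ and $\cN$ of the same shape. Their motivation came from affine Hecke algebras, through the vanishing integrals for Macdonald and Koornwinder polynomials in \cite{RV2}. Marberg \cite{Ma} showed that $\cM$ and $\cN$ have canonical bases and $W$-graphs as soon as they have a \emph{bar operator}, that is, an involution compatible with that of $\H$. The central open problem is therefore the following statement, which is \cite[Conjecture 8.4]{RV} in the form given in \cite{Ma}.

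\begin{conjecture*}[Rains and Vazirani]
Every quasiparabolic $W$-set which is bounded below admits a bar operator.
\end{conjecture*}

Marberg proved this for quasiparabolic conjugacy classes of twisted involutions \cite[Theorem 4.19]{Ma}. By work of Zhang \cite{Zh}, these include the fixed-point-free involutions in the affine symmetric group. Lu \cite[Theorem 18]{Lu} proved the conjecture for finite classical groups, after classifying their quasiparabolic subgroups. Our main result concerns arbitrary quasiparabolic sets for infinite groups.

\begin{theorem*}[See Theorem \ref{main-thm}]
The conjecture holds for the affine Weyl groups of types
\[\tilde A_n\ (n\geq1),\quad \tilde B_n\ (n\geq4),\quad \tilde C_n\ (n\geq3),\quad \tilde D_n\ (n\geq4),\quad \tilde E_6,\ \tilde E_7,\ \tilde E_8,\quad \tilde F_4,\]
and for all products of these with each other and with finite classical groups.
\end{theorem*}

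This is not the whole conjecture. Three small affine types remain open, as do indefinite types. The first steps of the proof, however, apply to every Coxeter group.

\begin{theorem*}[See Proposition \ref{component-prop}]
If the conjecture holds for each irreducible component of $(W,S)$, then it holds for $(W,S)$.
\end{theorem*}

The method is as follows. Let $G$ be the stabilizer of the minimal element. In Section \ref{crit-sect} we define a subgroup $G^\circ\subset G$ such that a bar operator exists if $G^\circ=G$. This lets us use conjugation in $G$ to study a shortest element outside $G^\circ$. Such an element is a rotation; compare the generation theorem for quasiparabolic subgroups in \cite{Lu}. Some rotations lie in $G^\circ$ because of a condition analogous to the \emph{coherence} of special matchings used in \cite{BCM,Mi}. In the affine case we are left with half-turns whose axes may be arbitrarily far from the fundamental alcove. In Section \ref{stab-sect} we show that such a half-turn forces $G$ to contain a large explicit subgroup. In Section \ref{center-sect} we combine this with Bernstein's description of the center of an affine Hecke algebra to finish the proof.

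\section{Preliminaries}

\subsection{Quasiparabolic sets}

Write $m(s,t)$ for the order of $st$ when $s,t\in S$. If $w=u_1\cdots u_l$ is a reduced word, then the \emph{inversions} of $w$ are the reflections $r_i=u_1\cdots u_i\cdots u_1$. Multiplying $w$ on the left by $r_i$ deletes the letter $u_i$.

\begin{definition}[\cite{RV}]
A $W$-set $X$ with a function $\h:X\to\ZZ$ is \emph{quasiparabolic} if the following hold for all $x\in X$, $s\in S$, and reflections $r$:
\begin{itemize}
\item[(QP0)] $|\h(sx)-\h(x)|\leq 1$.
\item[(QP1)] If $\h(rx)=\h(x)$ then $rx=x$.
\item[(QP2)] If $\h(rx)>\h(x)$ and $\h(srx)<\h(sx)$ then $rx=sx$.
\end{itemize}
It is \emph{bounded below} if $\h$ is bounded below on each orbit, and \emph{even} if all stabilizers consist of elements of even length.
\end{definition}

The \emph{Bruhat order} on $X$ is generated by the relations $rx<x$ for reflections $r$ with $\h(rx)<\h(x)$. We call $s\in S$ a \emph{descent} of $x$ if $sx<x$. The following facts are proved in \cite[\S2 and Lemma 5.7]{RV}.

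\begin{lemma}[Rains and Vazirani]\label{rv-lem}
Let $X$ be quasiparabolic.
\begin{itemize}
\item[(a)] $X$ is quasiparabolic for each standard parabolic subgroup of $W$.
\item[(b)] An element with no descents is the unique element of least height in its orbit. An element with $sx\leq x$ for all $s\in S$ is the unique element of greatest height in its orbit.
\item[(c)] If $sx<x$, then $p\leq x$ if and only if $\min\{p,sp\}\leq sx$.
\end{itemize}
\end{lemma}

\subsection{Hecke algebra modules}

By \cite[Theorem 7.1]{RV}, there is an $\H$-module $\cM$ with basis $\{M_x\}_{x\in X}$ in which $H_sM_x$ is
\[ M_{sx}\ \text{ if }sx>x,\qquad M_{sx}+(v-v^{-1})M_x\ \text{ if }sx<x,\qquad vM_x\ \text{ if }sx=x.\]
The module $\cN$ is obtained by using $-v^{-1}$ in place of $v$ in the last case. A \emph{bar operator} on either module is an additive map which satisfies $\ol{HM}=\ol H\cdot\ol M$ and fixes the basis vectors indexed by minimal elements. We say that $X$ \emph{admits a bar operator} if both modules have one.

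Each quasiparabolic $W$-set has an \emph{even double cover}, which is an even quasiparabolic $W\times A_1$-set \cite[\S3]{RV}. The modules $\cM$ and $\cN$ embed in the module of the cover, as the images of two bar invariant elements of the Hecke algebra of $A_1$ \cite[Proposition 7.7]{RV}. A bar operator for the cover therefore restricts to bar operators on $\cM$ and $\cN$; see \cite[\S3.1]{Ma}.

From now on, unless stated otherwise, $X$ is an even, transitive quasiparabolic set with a minimal element $x_0$ of height $0$. Thus $\cM=\cN$. Let $G$ be the stabilizer of $x_0$, and set
\[\cR(x)=\{w\in W: wx_0=x,\ \ell(w)=\h(x)\},\qquad \Low(x)=\{rx : r\text{ a reflection},\ rx<x\}.\]
The set $\cR(x)$ is nonempty, and $H_wM_{x_0}=M_x$ for $w\in\cR(x)$. Call $x$ and $rx$ \emph{adjacent} when $r$ is a reflection. Adjacent elements have different heights, and $W$ preserves adjacency.

\begin{lemma}\label{low-lem}
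Let $x\in X$, $s\in S$, and $h\in G$.
\begin{itemize}
\item[(a)] If $sx>x$ then $\Low(sx)=\{x\}\sqcup s\,\Low(x)$.
\item[(b)] If $w\in\cR(x)$ then $r\mapsto rx$ is a bijection from the inversions of $w$ to $\Low(x)$.
\item[(c)] The number of inversions $r$ of $h$ with $rx_0=x$ is even.
\end{itemize}
\end{lemma}

\begin{proof}
Apply (QP2) to $(r,x)$ and to $(srs,sx)$. It says that $s$ preserves the order of each adjacent pair, except for the pairs $\{p,sp\}$, which it reverses. This gives (a), and (b) follows by induction. For (c) we may assume $x$ is adjacent to $x_0$. Let $h=u_1\cdots u_l$ be reduced, and apply $u_1,u_2,\dots,u_l$ in turn to the pair $(x_0,x)$. Its order is reversed at step $i$ exactly when $r_ix_0=x$. The first entry is $x_0$, and hence is the lower one, both at the start and at the end.
\end{proof}

Let $s\neq t$ in $S$. By Lemma \ref{rv-lem}, a finite $\langle s,t\rangle$-orbit is a polygon with $2k$ vertices of relative heights $0,1,1,\dots,k-1,k-1,k$. Here $k$ divides $m(s,t)$ if the latter is finite, and we call $k$ the \emph{size} of the orbit. Its top $x$ and bottom $y$ satisfy $x=\alpha y=\beta y$, where $\alpha=sts\cdots$ and $\beta=tst\cdots$ have $k$ letters. Any element with descents $s$ and $t$ is the top of such a polygon.

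\begin{lemma}\label{permute-lem}
If $g=(st)^k$ fixes $p\in X$, where $k\geq1$, then $g$ permutes $\Low(p)$.
\end{lemma}

\begin{proof}
Let the orbit of $p$ have size $j$, top $x$, and bottom $y$, so that $j$ divides $k$. By Lemma \ref{low-lem}(a), the part of $\Low(x)$ outside the orbit equals both $\alpha\Low(y)$ and $\beta\Low(y)$. Hence $(st)^j$ permutes $\Low(y)$. The part of $\Low(p)$ outside the orbit is a $\langle s,t\rangle$-translate of $\Low(y)$, and $\langle g\rangle$ is normal in $\langle s,t\rangle$. Finally, $g$ fixes the orbit pointwise.
\end{proof}

\section{Bar operators and stabilizers}

In this section $(W,S)$ is arbitrary.

\subsection{A generation criterion}\label{crit-sect}

Let $I\subset\H$ be the annihilator of $M_{x_0}$. A bar operator exists if and only if $\ol I\subset I$. Let $J\subset\ZZ W$ be the image of the left ideal $I\cap\ol I$ under $v\mapsto1$, and define
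\[G^\circ=\{h\in G: h-1\in J\}.\]
This is a subgroup of $G$, since $J$ is a left ideal. By considering $H_w-H_{w'}$, we see that
\begin{equation}\label{crit-eq}
w,w'\in\cR(x)\quad\text{and}\quad \ol{H_w}M_{x_0}=\ol{H_{w'}}M_{x_0}\qquad\Longrightarrow\qquad wG^\circ=w'G^\circ.
\end{equation}

\begin{proposition}\label{crit-prop}
If $G^\circ=G$ then $X$ admits a bar operator.
\end{proposition}

\begin{proof}
Since $\H/I\cong\cM$ is free over $\ZZ[v,v^{-1}]$, the quotient $I/(v-1)I$ is the annihilator of $x_0$ in $\ZZ W$. This left ideal is generated by the elements $h-1$ for $h\in G$. The hypothesis thus gives $I=(I\cap\ol I)+(v-1)I$, and so $I=(I\cap\ol I)+(v-1)^jI$ for all $j$. Hence $\ol IM_{x_0}\subset\bigcap_j(v-1)^j\cM=0$.
\end{proof}

\subsection{Sufficient conditions}

\begin{lemma}\label{five-lem}
If $\h(x)\leq5$ then $\ol{H_w}M_{x_0}$ is the same for all $w\in\cR(x)$.
\end{lemma}

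\begin{proof}
By induction, this formula defines an antilinear involution $\psi$ on the span of the $M_p$ with $\h(p)<\h(x)$. Fix $w\in\cR(x)$ with first letter $s$, and write $\ol{H_w}M_{x_0}=\sum_pR_pM_p$. Set $b=v^{-1}-v$ and $d=\h(x)-\h(p)$. The vector $\ol{H_s}M_q$ is $M_{sq}+bM_q$ if $sq>q$, and is $M_{sq}$ otherwise. Induction on $\ell(w)$, with Lemmas \ref{rv-lem}(c) and \ref{low-lem}(a), now gives the following.
\begin{itemize}
\item $R_p=0$ unless $p\leq x$, in which case $R_p$ is a monic polynomial in $b$ of degree $d$.
\item All exponents in $R_p$ have the parity of $d$.
\item The coefficient of $b$ is $1$ if $p\in\Low(x)$ and is $0$ otherwise.
\end{itemize}
So $R_p$ does not depend on $w$ when $d\in\{0,1,3\}$.

Extend $\psi$ by setting $\psi(M_x)=\ol{H_w}M_{x_0}$. Then $\psi(H_sM_q)=\ol{H_s}\psi(M_q)$ for all $q\leq x$, and hence $\psi^2(M_x)=M_x$. The coefficient of $M_p$ in this identity expresses $R_p+\ol{R_p}$ in terms of the $R_q$ with $q>p$. This determines $R_p$ for $d\in\{2,4\}$, since then $\ol{R_p}=R_p$.

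Only $p=x_0$ can have $d=5$. The linear map $M_q\mapsto v^{\h(q)}$ turns each $H_s$ into multiplication by $v$. So $\sum_qR_qv^{\h(q)}=v^{-\h(x)}$, which determines $R_{x_0}$.
\end{proof}

\begin{lemma}\label{chain-lem}
Let $y$ be the bottom of an $\langle s,t\rangle$-orbit of size $k$, let $g=(st)^k$, and let $w=u_1\cdots u_l\in\cR(y)$ be a reduced word. If $g$ fixes $u_i\cdots u_lx_0$ for $1\leq i\leq l+1$, then $w^{-1}gw\in G^\circ$.
\end{lemma}

\begin{proof}
We first prove a claim: if $uq>q$ for some $u\in S$, and $g$ fixes $uq$ and all $p\leq q$, then $g$ fixes all $p\leq uq$.

By Lemma \ref{permute-lem}, $g$ permutes $\Low(uq)=\{q\}\sqcup u\Low(q)$. Suppose $g(up)=up'$ for distinct $p,p'\in\Low(q)$. Both $up$ and $up'$ are moved by $g$, so neither is below $q$. In particular $up'>p'$. The element $p=gp$ is adjacent to $up'$, so it lies in $\Low(up')=\{p'\}\sqcup u\Low(p')$. Then $up<p'<q$, a contradiction. Thus $g$ fixes $\Low(uq)$ pointwise. Each element of this set is either at most $q$ or has the form $up>p$ with $p<q$. The claim follows by induction on $\h(q)$.

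Consequently $g$ fixes every $p\leq y$, so the $\langle s,t\rangle$-orbit of each such $p$ has size dividing $k$. On the span of such an orbit, $\ol{H_s}$ and $\ol{H_t}$ satisfy the braid relation of length $k$. The vector $\ol{H_w}M_{x_0}$ is supported on $\{p\leq y\}$, so $\ol{H_{\alpha w}}M_{x_0}=\ol{H_{\beta w}}M_{x_0}$. Now apply \eqref{crit-eq}, noting that $\beta^{-1}\alpha=g^{\pm1}$.
\end{proof}

\subsection{Minimal counterexamples}\label{min-sect}

Assume $G^\circ\neq G$. Let $K$ be the least height of an element $x$ such that $\cR(x)$ meets two left cosets of $G^\circ$, with $K=\infty$ if there is none. Each $p$ of height less than $K$ determines one coset $\cR(p)G^\circ$. If $p$ and $sp$ both have height less than $K$, then $s$ exchanges their cosets. A reduced word for $h\in G$ traces a loop at $x_0$ with heights at most $\ell(h)/2$. Therefore
\begin{equation}\label{short-eq}
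h\in G\text{ and }\ell(h)<2K\quad\Longrightarrow\quad h\in G^\circ.
\end{equation}
So $K$ is finite, and $K\geq6$ by Lemma \ref{five-lem}.

Fix such an $x$ of height $K$. Each descent $s$ of $x$ determines a single coset $s\cR(sx)G^\circ$. Call a pair of descents \emph{obstructed} if their cosets differ. An obstructed pair exists, and if $\{s,t\}$ is obstructed then every other descent of $x$ forms an obstructed pair with $s$ or with $t$.

Given an obstructed pair $\{s,t\}$, let $k$ and $y$ be the size and bottom of the $\langle s,t\rangle$-orbit of $x$. Set $g=(st)^k$ and choose $w\in\cR(y)$. Then $\ell(w)+k=K$ and $k<m(s,t)$. Define
\[G_y=wGw^{-1},\qquad G_y^\circ=wG^\circ w^{-1},\qquad L(\gamma)=\ell(w^{-1}\gamma w).\]
Then $G_y$ is the stabilizer of $y$, and by \eqref{short-eq} we have
\begin{equation}\label{bad-eq}
g\in G_y\setminus G_y^\circ,\qquad\text{while every $\gamma\in G_y$ with $L(\gamma)<2K$ lies in $G_y^\circ$.}
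\end{equation}
By Lemmas \ref{low-lem}(b) and \ref{permute-lem}, each inversion $r$ of $w$ has a unique \emph{partner}: an inversion $r'$ with $gry=r'y$, that is, with $r'gr\in G_y$. Since $\ell(rw)$ and $\ell(r'w)$ are less than $\ell(w)$, we have $r'gr\in G_y^\circ$.

\begin{lemma}\label{partner-lem}
Let $r_1,r_2,\dots$ be the inversions of $w$, ordered by a reduced word.
\begin{itemize}
\item[(a)] No left descent of $w$ commutes with both $s$ and $t$.
\item[(b)] Suppose $g^2=1$ and $r_igr_i$ commutes with $g$. If $r_j$ is the partner of $r_i$, then $j\leq i$.
\end{itemize}
\end{lemma}

\begin{proof}
A descent as in (a) would give $L(g)<2K$. For (b), let $\eta=r_jgr_i\in G_y^\circ$. Then $\eta g\eta^{-1}=r_jr_igr_ir_j$ lies in $G_y\setminus G_y^\circ$. If $j>i$ then $r_ir_jw$ is obtained by deleting two letters of $w$. So $L(\eta g\eta^{-1})<2K$, contradicting \eqref{bad-eq}.
\end{proof}

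\begin{proposition}\label{component-prop}
Suppose that, for each irreducible component of $(W,S)$, every even quasiparabolic set which is bounded below admits a bar operator. Then every quasiparabolic $W$-set which is bounded below, even or not, admits a bar operator. The hypothesis always holds for components of rank at most two.
\end{proposition}

\begin{proof}
In rank at most two, an obstructed pair has $y=x_0$, which Lemma \ref{chain-lem} rules out. We may therefore pass to the even double cover, and assume that $X$ is even and transitive. Suppose $G^\circ\neq G$.

We first find an obstructed pair inside one component. If $\{s,t\}$ is obstructed and meets two components, then $k=1$. As $K\geq 6$, the element $y$ has a descent $u$. It commutes with $s$ or $t$, so it is also a descent of $x$, and it forms an obstructed pair with one of them. This pair has size at least two, because $ux\neq y$. Hence it lies in one component.

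So assume $s,t\in W_1$ for a component $W_1$. Then $w\in W_1$ by Lemma \ref{partner-lem}(a). The $W_1$-orbit of $x_0$ admits a bar operator, so $\ol{H_{\alpha w}}M_{x_0}=\ol{H_{\beta w}}M_{x_0}$. This contradicts \eqref{crit-eq}.
\end{proof}

\section{Affine Weyl groups}

\begin{theorem}\label{main-thm}
Suppose each irreducible component of $(W,S)$ is a finite classical group or an affine Weyl group not of type $\tilde B_3$, $\tilde C_2$, or $\tilde G_2$. Then every quasiparabolic $W$-set which is bounded below admits a bar operator.
\end{theorem}

By \cite[Theorems 3.14 and 3.26]{Ma}, this has the following consequence.

\begin{corollary}
For such a set, $\cM$ and $\cN$ each have a unique bar invariant basis which is congruent to the standard basis modulo $v^{-1}\ZZ[v^{-1}]$. These bases define two $W$-graphs.
\end{corollary}

By Proposition \ref{component-prop} and \cite[Theorem 18]{Lu}, we may assume that $W$ is irreducible and affine of rank at least three, and that $X$ is even and transitive. By Proposition \ref{crit-prop} we may also assume $G^\circ\neq G$. We keep the notation of Section \ref{min-sect} and derive a contradiction.

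\subsection{Reduction to classical types}

We regard $\tilde A_3$ as $\tilde D_3$. The diagrams $\tilde B_n$, $\tilde C_n$, and $\tilde D_n$ each have two \emph{ends}. An end of \emph{type B} is a pair of nodes joined by a bond labeled $4$. An end of \emph{type D} is a pair of leaves with a common neighbor, or a pair of opposite nodes in $\tilde D_3$.

\begin{lemma}\label{reduce-lem}
The group $W$ has type $\tilde B_n$, $\tilde C_n$, or $\tilde D_n$, and some obstructed pair $\{s,t\}$ is an end with $m(s,t)=2k$. Moreover, for each left descent $u$ of $w$, the element $g$ fixes $uy$, and neither $s$ nor $t$ is a left descent of $uw$.
\end{lemma}

\begin{proof}
\emph{Suppose first that some obstructed pair has $k\geq2$.} Then $m(s,t)=4$ and $k=2$. Let $u$ be a left descent of $w$. By Lemma \ref{partner-lem}(a) we may assume $u$ is joined to $t$, and then $\langle s,t,u\rangle$ has type $B_3$. In this group $g$, $ugu$, and $(utu)g(utu)$ are the three double sign changes. They commute, and $g$ is the product of the other two.

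By Lemma \ref{partner-lem}(b), the inversion $u$ is its own partner, so $g$ fixes $uy$. If $t$ were a left descent of $uw$, then $utu$ would also be its own partner, and we would get $g\in G_y^\circ$. Nor is $s$ a left descent of $uw$, since it commutes with $u$ and is not a descent of $y$.

It remains to exclude $\tilde F_4$. Number its nodes $s_0,\dots,s_4$ along the diagram, so that $\{s,t\}=\{s_2,s_3\}$. Write $w=w'w''$ with $w'\in\langle s_0,s_1,s_4\rangle$ as long as possible. Since $s_0$ is not a left descent of $w$, we have $w'\in\{1,s_1,s_1s_0\}\cdot\{1,s_4\}$. A left descent of $w''$ would be $s_2$ or $s_3$. It would then be a left descent of $w$, or of $uw$ for a left descent $u$ of $w$. Hence $w=w'$ and $K\leq5$, which is impossible.

\emph{Suppose now that every obstructed pair has $k=1$.} Let $u$ be a descent of $y$. It is not a descent of $x$, for otherwise it would lie in an obstructed pair and we would have $ux=y$. So $u$ commutes with neither $s$ nor $t$. Looking at the polygon through $x$, $y$, and $uy$ gives two further facts, either of whose failure would make $x$ its top:
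\begin{itemize}
\item If $m(t,u)=3$, then $t$ is not a descent of $uy$. The same holds for $s$.
\item If $m(s,u)=4$, then no reduced word for $w$ begins with $usu$.
\end{itemize}

Assume $m(s,u)=4$. Then $m(t,u)=3$, and $u$ has no third neighbor since $\tilde B_3$ is excluded. Let $s=c_0,c_1,\dots$ be the path leaving $s$ away from $u$. It has at most three nodes. Consider a letter following a prefix $uc_0\cdots c_j$ of $w$, where $j\geq-1$. It is not $t$ or $u$, by the two facts above. Any letter other than $c_{j+1}$ would produce a left descent of $w$ different from $u$, either by commuting to the front or through the identity $c_0\cdots c_jc_i=c_{i+1}c_0\cdots c_j$ for $i<j$. Thus $\ell(w)\leq4$ and $K\leq5$, which is impossible.

So $m(s,u)=m(t,u)=3$, and $uy$ is the bottom of its $\langle s,t\rangle$-orbit. Since $guy\in\Low(y)$ is no higher than $uy$, we get $guy=uy$. In type $\tilde A_2$ the element $uy$ has no descents at all, so $K=2$. In the other types, suppose $\{s,t\}$ is not an end. Then $u$ is the only common neighbor of $s$ and $t$. After deleting $s$ and $t$ from the diagram, the component of $u$ is a simply laced path $u=c_0,c_1,\dots$. The argument just given shows that $w=c_0c_1\cdots c_j$. The letters $c_1,\dots,c_j$ commute with $g$, so Lemma \ref{chain-lem} gives $g\in G_y^\circ$, a contradiction.
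\end{proof}

\subsection{Necessary properties of the stabilizer}\label{stab-sect}

We realize $W$ on $\mathbb{R}^n$, where $n\geq3$, with coordinates $z_1,\dots,z_n$ and unit vectors $\e_i$. Call $\{s,t\}$ the left end. The walls are the hyperplanes $z_i\pm z_j\in\ZZ$, together with $z_i\in\ZZ$ if the left end has type B, and $z_i\in\frac12+\ZZ$ if the right end has type B. A \emph{flip} of $z_i$ with \emph{center} $c\in\frac12\ZZ$ is the map $z_i\mapsto2c-z_i$. Flips permute the walls. We call a flip \emph{integral} or \emph{half-integral} according as $c\in\ZZ$ or not.

Let $\theta$ be the flip of $z_1$ with center $0$, and $\theta'$ the flip of $z_n$ with center $\frac12$. For $0<i<n$ let $s_i$ exchange $z_i$ and $z_{i+1}$. The remaining simple generators are
\[s_0=\theta\ \text{ or }\ \theta s_1\theta,\qquad s_n=\theta'\ \text{ or }\ \theta's_{n-1}\theta',\]
according as the corresponding end has type B or D. Thus $\{s,t\}=\{s_0,s_1\}$. Writing $f_c$ for the flip of $z_2$ with center $c$, we have $g=\theta f_0$.

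Let $\lambda$ be the image under $w$ of a generic point in the fundamental alcove, and set $\tau=|\lambda_1|$. Then $L(\gamma)$ counts the walls separating $\lambda$ from $\gamma\lambda$. We use this to define $L$ on flips too; it is subadditive.

By Lemmas \ref{partner-lem}(a) and \ref{reduce-lem}, we have $\tau<\lambda_2$ and $\tau<\lambda_l<1-\tau$ for $l\geq3$. Moreover, lowering $\lambda_2$ to just above $\tau$ moves $\lambda$ into the fundamental alcove. So the inversions of $w$, in the order of a reduced word, are the reflections in the walls crossed as $z_2$ increases from $\tau$ to $\lambda_2$. We identify reflections with walls, and distinguish three kinds:
\[\text{\emph{ordinary}: } z_2=\pm z_l+c\ \ (l\geq3),\qquad \text{\emph{diagonal}: } z_2=\pm z_1+c,\qquad \text{\emph{horizontal}: } z_2=c.\]
If $r$ is ordinary then $rgr$ is $\theta$ times the flip of $z_l$ with center $\mp c$, and this commutes with $g$.

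Reading off the walls in order shows that $w$ is a prefix of $(UU')^\infty$, up to reordering commuting letters. Here
\[U=s_2\cdots s_{n-1}s_ns_{n-1}\cdots s_2\quad\text{or}\quad s_2\cdots s_{n-2}s_{n-1}s_ns_{n-2}\cdots s_2\]
according as the right end has type B or D, and $U'=s_1s_0s_1$ or $s_1s_0$ according as the left end has type B or D. In type $\tilde D_3$ we read $U=s_2s_3$.

\begin{lemma}
We have $\lambda_2>1+\tau$.
\end{lemma}

\begin{proof}
Otherwise $w$ is a proper prefix of $UU'$. We check the hypothesis of Lemma \ref{chain-lem}. Removing the first letter of $w$ gives an element fixed by $g$, and the inner letters of $U$ commute with $g$. It remains to treat the case when $w=Uw'$ with $w'\in\langle s_0,s_1\rangle$. We may assume $U$ ends in $s_2$. We know that $g$ fixes $s_2w'x_0$, and it suffices to show that $g$ fixes $x_0$.

If $w'=1$ this follows from Lemma \ref{permute-lem}. If not, then $G$ contains $(s_2w')^{-1}g(s_2w')$, which is the sign change $h$ of $z_2$ and $z_3$. The inversions of $h$ are $z_2=\pm z_1$ and $z_3=\pm z_1$, together with one or two further pairs whose product is $h$. By Lemma \ref{low-lem}(c), $G$ contains the product of the wall $z_2=z_1$ with one of the other three. This product is either $g$ or a cyclic permutation of the first three coordinates with signs. In the second case, conjugating $h$ by it and by its inverse produces $g$. So $g\in G$.
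\end{proof}

\begin{lemma}\label{near-lem}
Let $\nu(d)$ be the number of walls crossed as $z_2$ runs through $(0,d)$, the other coordinates being those of $\lambda$. Let $\chi=1$ if $\lambda_2$ is within $\tau$ of an integer, and $\chi=0$ otherwise.
\begin{itemize}
\item[(a)] If $c\in\ZZ$ and $\nu(|\lambda_2-c|)+\chi<\nu(\lambda_2)$, then $L(\theta f_c)<2K$. This holds if $1\leq c<\lambda_2+1+\tau$.
\item[(b)] $G_y$ contains neither $\theta f_1$ nor the translation by $2\e_2$.
\end{itemize}
\end{lemma}

\begin{proof}
The left end has type B exactly when $k-1=1$. Counting walls gives
\[K=\nu(\lambda_2)+k-1,\qquad L(\theta)=2\chi+k-1,\qquad L(f_c)=2\nu(|\lambda_2-c|)+k-1.\]
This proves the first claim in (a). Now let $1\leq c<\lambda_2+1+\tau$ and $d=|\lambda_2-c|$. If $d\leq\lambda_2-1$ then $\nu(d)\leq\nu(\lambda_2)-4$. Otherwise $d<1+\tau$, so $\nu(d)<\nu(\lambda_2)$. In this case $\chi=1$ forces $\lambda_2>2-\tau$, and the difference is then at least two.

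If $G_y$ contains one of the elements in (b), then it contains $\theta f_1$ and $\theta f_2$. Both lie in $G_y^\circ$ by (a), and hence so does $g=(\theta f_1)(\theta f_2)(\theta f_1)$.
\end{proof}

Let $\Gamma$ be the group of products of an even number of integral flips of coordinates other than $z_2$.

\begin{lemma}\label{gamma-lem}
We have $\Gamma\subset G_y$, and each ordinary inversion is its own partner.
\end{lemma}

\begin{proof}
The walls $z_2=z_l$ for $l\geq3$ precede all diagonal and horizontal inversions. By Lemma \ref{partner-lem}(b) they are their own partners. So $G_y^\circ$ contains the sign change $\psi_l$ of $z_1$ and $z_l$, for each $l\geq3$.

Suppose a horizontal inversion $r$ has as partner a wall $r'$ of the form $z_2=\pm z_l+c$, where $l\neq2$. Let $\psi=\psi_l$ if $l\geq3$, and $\psi=\psi_3$ if $l=1$. Then $\psi$ fixes $y$ and commutes with $g$ and $r$, so it fixes $r'y$. Hence $G_y$ contains $r'\psi r'\psi$, which is $f_c$ times the sign change of $z_l$. It follows that
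\begin{equation}\label{mix-eq}
\theta f_c\in G_y.
\end{equation}

If the right end has type B, then $z_2=\frac12$ is an inversion $r$, and we claim its partner is horizontal. If not, then \eqref{mix-eq} holds with $c\geq1$. As $|\lambda_l|<\frac12$, the wall $z_2=c-\frac12$ is an inversion $r''$. But $r''gr=\theta f_c$, so $r''$ is the partner of $r$ after all.

Apart from this one wall, all inversions crossed before $z_2$ reaches $1-\tau$ are ordinary. By Lemma \ref{partner-lem}(b) and induction, they are all their own partners. So $G_y$ contains $\theta\phi$ when $\phi$ is a flip of $z_l$ with center $0$ or $1$, for any $l\geq3$. The same then holds for every integral flip of $z_l$. This proves the second assertion.

Let $r$ be the diagonal inversion $z_2=\epsilon z_1+1$ crossed at $1-\tau$. Its partner $r'$ is not ordinary. It is not horizontal, by \eqref{mix-eq} and Lemma \ref{near-lem}(b). So $r'$ is a wall $z_2=\epsilon'z_1+c$ with $1\leq c<\lambda_2+\tau$. The element $\eta=r'gr\in G_y^\circ$ moves only $z_1$ and $z_2$, and sends $(z_1,z_2)$ to
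\[\bigl(-z_1-\epsilon(c+1),\ c+1-z_2\bigr)\ \text{ if }\epsilon'=\epsilon,\qquad \bigl(z_1+\epsilon(c+1),\ z_2+c-1\bigr)\ \text{ if }\epsilon'=-\epsilon.\]
Put $c'=c+\epsilon\epsilon'$. Then $\eta g\eta^{-1}=(\eta\psi_3\eta^{-1}\psi_3)\,\theta f_{c'}$, so $\theta f_{c'}\in G_y\setminus G_y^\circ$. Lemma \ref{near-lem}(a) forces $c'=0$. Thus $\eta$ is the translation by $\pm2\e_1$. Together with the elements $\theta\phi$ above, it generates $\Gamma$.
\end{proof}

\begin{lemma}\label{two-lem}
One of the following holds.
\begin{itemize}
\item[(A)] The coordinate $\lambda_2$ is closer to an integer $N$ than any other coordinate is to $\ZZ$, and $\theta f_N\in G_y$. If the left end has type B then $\lambda_2<N$.
\item[(B)] The coordinate $\lambda_2$ is closer to a half-integer $\mu=N+\frac12$ than any other coordinate is to $\frac12+\ZZ$. We have $f_\mu\phi\in G_y$ for each half-integral flip $\phi$ of a coordinate other than $z_2$. The two ends have the same type. If that type is B, then $\theta f_\mu\in G_y$ and $\lambda_2<\mu$.
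\end{itemize}
\end{lemma}

\begin{proof}
Fix $l\neq2$, and apply Lemma \ref{low-lem}(c), conjugated by $w$, to the translation by $2\e_l$. Consider the walls separating $\lambda$ from $\lambda+2\e_l$. Those not involving $z_2$ fall into pairs with product in $\Gamma$. Indeed, we may pair $z_l=z_j+c$ with $z_l=-z_j+c'$ where $c\equiv c'$ modulo $2$, and pair $z_l=c$ with $z_l=c+1$. So the four walls $z_l=\pm z_2+c$ also fall into two pairs with products in $G_y$.

Number these four walls in the order in which $z_l$ crosses them. Their slopes alternate.
\begin{itemize}
\item If the first pairs with the third, then $G_y$ contains the translation by one of $\e_l\pm\e_2$. Conjugating by $\Gamma$ gives the other, and hence the translation by $2\e_2$.
\item If the first pairs with the fourth, then the two products are half-turns whose centers differ by $\pm\e_2$. This again gives the translation by $2\e_2$.
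\end{itemize}
By Lemma \ref{near-lem}(b), the first wall therefore pairs with the second. If $\lambda_2$ is closer to $\ZZ$ than $\lambda_l$ is, their product is $f_N$ times an integral flip of $z_l$, where $N$ is the integer nearest $\lambda_2$. Otherwise it is $f_\mu$ times a half-integral flip of $z_l$, where $\mu$ is the nearest half-integer.

The same alternative holds for every $l$. For if both occurred, the square of the product of the two elements would be the translation by $\pm2\e_2$. Using $\Gamma$, we obtain the first sentence of (A) or the first two sentences of (B).

Suppose we are in the second case and some end has type B. The diagonal inversions come in pairs $z_2=\pm z_1+c$, and these are partners because $\Gamma\subset G_y$. So the partner of a horizontal inversion is horizontal. Let $z_2=c$ be the first horizontal inversion and $z_2=c'$ its partner. Then $\gamma=c+c'$ satisfies $\gamma\leq\mu+\frac12$ and $\theta f_\gamma\in G_y^\circ$.
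\begin{itemize}
\item If $\gamma=\mu+\frac12$, then $(\theta f_\gamma f_\mu\phi)^2$ is the translation by $2\e_2$, where $\phi$ is a half-integral flip of $z_3$. This is impossible.
\item If $\gamma\leq\mu-\frac12$, then $|\lambda_2-2\gamma|\leq\max\{\lambda_2,2\mu-\lambda_2\}-1$. At most one wall lies between $\lambda_2$ and $2\mu-\lambda_2$, so $L(\theta f_{2\gamma})<2K$ by Lemma \ref{near-lem}(a). This is impossible, since $\theta f_{2\gamma}$ is the conjugate of $g$ by $\theta f_\gamma$.
\end{itemize}
So $\gamma=\mu$. Exactly one of $c$ and $c'$ is then an integer, so both ends have type B.

Finally, suppose the left end has type B and $\theta f_c\in G_y$, where $c$ is $N$ or $\mu$. Then $f_cy=s_0y>y$, so $f_c$ is not an inversion of $w$. This gives $\lambda_2<c$.
\end{proof}

Conjugating by $w$ sorts the coordinates by their distance from $\ZZ$. It carries $z_2$ to $z_1$ in case (A), and to $z_n$ in case (B). Lemmas \ref{gamma-lem} and \ref{two-lem} thus give the following description of $G$, in which a \emph{double flip} is a product of flips of two distinct coordinates.
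\begin{itemize}
\item[(A)] $G$ contains every integral double flip in which any flip of $z_1$ has center $0$.
\item[(B)] $G$ contains every integral double flip not involving $z_n$, and every half-integral double flip in which any flip of $z_n$ has center $\frac12$. If the ends have type B then $s_0s_n\in G$.
\end{itemize}
In case (A) we have $w=(UU')^{N-1}Us_1$, and in case (B) we have $w=(UU')^Ns_2\cdots s_{n-1}$. At an end of type D, the last letter may instead be the other generator of that end. The two choices act in the same way on $x_0$.

\subsection{An identity from the center}\label{center-sect}

Let $\Omega$ be the group generated by those of $\theta,\theta'$ which are not in $W$. Set $\hat W=W\rtimes\Omega$ and $\hat\H=\H\rtimes\Omega$, and extend scalars to $\mathbb{Q}(v)$. Define $T_i=H_{s_i}$ for $0<i<n$. Let $T_0$ be $H_{s_0}$ or $\theta$, and let $T_n$ be $H_{s_n}$ or $\theta'$, according as the end has type B or D. Then $T_0,\dots,T_n$ present $\hat\H$ as an affine Hecke algebra of type $\tilde C_n$, with parameter $v$ or $1$ at each end. Its bar involution inverts each $T_i$. Define
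\[Y_i=T_i\cdots T_{n-1}T_nT_{n-1}\cdots T_1T_0T_1^{-1}\cdots T_{i-1}^{-1}\qquad(1\leq i\leq n).\]
We use the theorem of Bernstein and Lusztig \cite{Lus}, in the form recalled in \cite{Sa}: the $Y_i$ commute, and $Z=\sum_i(Y_i+Y_i^{-1})$ is central. Write
\[Y=Y_1=T_1\Sigma T_1T_0,\qquad \Sigma=T_2\cdots T_n\cdots T_2,\qquad D=T_1\cdots T_{n-1},\qquad \rho=T_0T_1-T_1T_0.\]
Note that $\ol Y=T_0Y^{-1}T_0^{-1}$, and that $T_0$ commutes with $\Sigma$ and with $T_1T_0T_1$. Set
\[Q=\Sigma(T_1T_0T_1\Sigma)^{N-1}T_1\ \text{ in case (A)},\qquad Q=(\Sigma T_1T_0T_1)^NT_2\cdots T_{n-1}\ \text{ in case (B)}.\]
Then $T_1Q$ is $Y^NT_0^{-1}$ in case (A) and $Y^ND$ in case (B).

The module $\hat\cM=\hat\H\otimes_\H\cM$ has a standard basis indexed by $\hat W/G$. The element $\rho$ kills the basis vector of $fG$ whenever $f^{-1}gf\in G$. Likewise $\rho'=T_{n-1}T_n-T_nT_{n-1}$ kills it whenever $f^{-1}g'f\in G$, where $g'$ flips $z_{n-1}$ and $z_n$ with center $\frac12$.

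\begin{proposition}\label{identity-prop}
In $\hat\cM$ we have $\rho\,\ol QM_{x_0}=\rho\,QM_{x_0}$.
\end{proposition}

\begin{proof}
Write $M_{x_0}$ as a sum of simultaneous eigenvectors for $T_0$ and $T_n$. It suffices to prove the identity for one nonzero component $\xi$, with eigenvalues $\epsilon$ and $\epsilon'$. Observe that $\xi$ is a polynomial in $T_0$ and $T_n$ applied to $M_{x_0}$, and that $(T_0-\epsilon)T_0=-\epsilon^{-1}(T_0-\epsilon)$.

\emph{Step 1: a subspace $V$ preserved by $Y_2^{\pm1},\dots,Y_n^{\pm1}$.}
In case (A), let $V$ be the span of the words in $T_2,\dots,T_n$ applied to $\xi$. Our description of $G$ shows that $\rho V=0$. So $T_0$ acts as $\epsilon$ on $V$, on $T_1V$, and on $T_1^{-1}V$.

In case (B), let $V_0$ be the span of the words in $T_1,\dots,T_{n-2}$ applied to $\xi$, and let $V=DV_0$. Our description of $G$ shows that $\rho$ kills $V_0$, and that $\rho'$ kills every word in $T_1,\dots,T_{n-1}$ applied to $\xi$. By induction on the length of a word, $T_0$ acts as $\epsilon$ on $V_0$, and $T_n$ acts as $\epsilon'$ on $V_0$ and on $V$. Hence $T_0$ acts as $\epsilon$ on $T_1^{-1}V=T_2\cdots T_{n-1}V_0$. Also $T_{i+1}D=DT_i$ for $1\leq i\leq n-2$.

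In both cases $V$ is preserved by $T_2,\dots,T_n$, by $T_1T_0T_1^{-1}$, and by their inverses. For $i\geq2$ the element $Y_i$ is a product of these.

\emph{Step 2: a recurrence.}
For $j\in\ZZ$ define $F_j:V\to\hat\cM$ by $F_j(\zeta)=(T_0-\epsilon)Y^j\zeta$. Let $E=\sum_{i\geq2}(Y_i+Y_i^{-1})$. Since $Y+Y^{-1}=Z-E$, we have
\begin{equation}\label{rec-eq}
F_{j+1}(\zeta)+F_{j-1}(\zeta)=ZF_j(\zeta)-F_j(E\zeta).
\end{equation}
This recurrence is unchanged when the order of the indices is reversed. Furthermore, $T_0$ acts as $\epsilon$ on $Q\xi$ and on $\ol Q\xi$. This follows from the commutation relations above, together with $T_0T_1^{\pm1}\xi=\epsilon T_1^{\pm1}\xi$ in case (A). Therefore
\begin{equation}\label{rho-eq}
\rho Q\xi=(T_0-\epsilon)T_1Q\xi\qquad\text{and}\qquad\rho\ol Q\xi=(T_0-\epsilon)\ol{T_1Q}\xi.
\end{equation}

\emph{Step 3: case (A).}
Here $F_0=0$, so \eqref{rec-eq} gives $F_{-j}=-F_j$ for all $j$. We have $\ol{T_1Q}=T_0Y^{-N}$. So by \eqref{rho-eq},
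\[\rho\ol Q\xi=-\epsilon^{-1}F_{-N}(\xi)=\epsilon^{-1}F_N(\xi)=\rho Q\xi.\]

\emph{Step 4: case (B).}
Let $\sigma=\epsilon'/\epsilon$. If the ends have type D, then $\epsilon,\epsilon'\in\{\pm1\}$. If they have type B, then $s_0x_0=s_nx_0$, so $\epsilon=\epsilon'$. Either way $\sigma^2=1$.

Let $\zeta\in V_0$. The difference $\ol D-D$ is a combination of proper subwords of $D$. Each of these equals a word in $T_2,\dots,T_{n-1}$ times $T_1\cdots T_j$ for some $0\leq j\leq n-2$. Hence $(T_0-\epsilon)(\ol D-D)\zeta=0$. On the other hand $Y^{-1}D=T_0^{-1}\ol DT_n^{-1}$, so
\[\ol D\zeta=\epsilon'T_0Y^{-1}D\zeta.\]
Together these show that $F_0=-\sigma F_{-1}$ on $V$. Since $\sigma^2=1$, also $F_{-1}=-\sigma F_0$. By \eqref{rec-eq} we get $F_j=-\sigma F_{-1-j}$ for all $j$. Finally,
\[\ol{T_1Q}\xi=T_0Y^{-N}T_0^{-1}\ol D\xi=\epsilon'T_0Y^{-N-1}D\xi.\]
So \eqref{rho-eq} gives $\rho\ol Q\xi=-\sigma F_{-N-1}(D\xi)=F_N(D\xi)=\rho Q\xi$.
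\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Moving the factors from $\Omega$ to the left gives $Q=\omega H_{w'}$ with $\omega\in\Omega$. Here $w'$ is the word for $w$ given at the end of Section \ref{stab-sect}, with one of the allowed last letters. So $w'\in\cR(y)$.

The element $\rho$ commutes with $\Omega$ up to sign. It is a unit times $H_\alpha-H_\beta$, and $H_\alpha-H_\beta$ is bar invariant since $k\leq2$. As $\alpha w'$ and $\beta w'$ both lie in $\cR(x)$, we have $\rho QM_{x_0}=0$. Proposition \ref{identity-prop} now gives $\rho\ol QM_{x_0}=0$, that is,
\[\ol{H_{\alpha w'}}M_{x_0}=\ol{H_{\beta w'}}M_{x_0}.\]
By \eqref{crit-eq}, the pair $\{s,t\}$ is not obstructed. This contradiction shows that $G^\circ=G$.
\end{proof}

\section{Problems and conjectures}

The three excluded affine types escape our argument at Lemma \ref{reduce-lem}. In types $\tilde C_2$ and $\tilde G_2$, the conjugate $ugu$ need not commute with $g$. In type $\tilde B_3$, the node $u$ at a bond labeled $4$ can have a third neighbor, so the bound on $\ell(w)$ is lost.

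\begin{problem}
Prove the conjecture in types $\tilde B_3$, $\tilde C_2$, and $\tilde G_2$.
\end{problem}

The results of Section 3 hold for all Coxeter groups, but Proposition \ref{identity-prop} relies on a large center.

\begin{problem}
Find a replacement for Proposition \ref{identity-prop} which applies in indefinite type.
\end{problem}

Our proof uses only a few explicit families of elements in the stabilizer $G$, which suggests that a complete list of stabilizers is within reach.

\begin{problem}
Classify the quasiparabolic subgroups of the affine Weyl groups, extending \cite{Lu}. Determine when their canonical bases have nonnegative coefficients.
\end{problem}

\end{document}
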